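# Proof of a bounded window of mixed-synchronization in counter-rotating piecewise Rössler oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed-synchronization has been observed in circuits of counter-rotating piecewise Rössler oscillators, but its stability has been analyzed only by approximation. We give a proof at the parameter values used by Sharma and Shrimali. The single oscillator is shown to have an attractor with positive topological entropy. For two oscillators, mixed-synchronization is exponentially stable along every orbit of this attractor when the coupling satisfies $1/4\le\epsilon\le3/2$, and unstable along every orbit when $\epsilon\ge2.19$. The stability result covers networks with arbitrary senses of rotation and survives small parameter mismatch. A size limit for synchronizable rings is also proved.

## I. INTRODUCTION

Synchronization of chaotic systems has been widely studied since the work of Pecora and Carroll [1]. Its local stability in a network is decided by the master stability function [2]. For Rössler oscillators coupled through $x$, computations and circuit experiments indicate that this function is negative only on a bounded interval, which limits the size of a synchronized ring [2,3].

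Prasad [4] found that oscillators rotating in opposite senses can reach a *mixed-synchronization* state, with some variables equal and others opposite. Sharma and Shrimali [5] realized this state in the piecewise linear Rössler circuit of Carroll [6]. They derived a lower coupling threshold by replacing the Jacobian with two fitted constants. Bhowmick, Ghosh and Dana [7] used a similar replacement to obtain lower and upper thresholds for the smooth Rössler system. A recent treatment [8] obtains the bounded interval by dropping the perturbation of $z$.

These analyses all approximate the part of the motion that folds the attractor. Exact master stability calculations for piecewise linear nodes are available along periodic orbits [9]. Global Lyapunov methods cannot apply, because $x$-coupled Rössler systems do not synchronize globally [10]. To our knowledge, the bounded window has not been proved for a chaotic Rössler circuit at its working parameters.

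In this Letter we prove it for the model of Ref. [5]. The main step is to show that every orbit of the attractor makes only short, widely separated visits to the region where the diode conducts. A dwell-time argument of the type used for switched systems [11] then controls the full variational equation. Chaos is established by covering relations, which were applied with computer assistance to the smooth Rössler system in Ref. [12]. Analytic proofs of chaos for specially constructed piecewise linear systems are given in Ref. [13]. Our estimates need only a few values of elementary functions.

Section II states the results and analyzes the attractor and its linear stability. Section III treats the nonlinear network with mismatch. Section IV gives the conclusions.

## II. THE MODEL SYSTEM

Consider $N$ oscillators,

$$\dot x_i=-\gamma x_i-\alpha_iy_i-z_i-\epsilon\sum_jL_{ij}x_j,\qquad \dot y_i=\beta_ix_i+ay_i,\qquad \dot z_i=h(x_i)-z_i, \tag{1}$$

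where $h(x)=\mu\max(x-3,0)$. As in Ref. [5], $\gamma=0.05$, $a=0.113$, $\mu=15$ and $(\alpha_i,\beta_i)=\pm(1/2,1)$. The sign sets the sense of rotation and is arbitrary at each node. The matrix $L$ is the Laplacian of a connected undirected weighted graph, with eigenvalues $0<\lambda_2\le\dots\le\lambda_N$. The pair of Ref. [5] has $\lambda_2=2$.

The error variables of Refs. [5,7] suggest replacing $y_i$ by $\alpha_iy_i$. Every node then has the same uncoupled equation for $X=(x,y,z)$:

$$\dot x=-\gamma x-y-z,\qquad \dot y=bx+ay,\qquad \dot z=h(x)-z,\qquad b=1/2. \tag{2}$$

Mixed-synchronization in (1) becomes $X_1=\dots=X_N$. A transverse mode $e=(\xi,\eta,\zeta)$ with $\nu=\epsilon\lambda_j$ obeys

$$\dot\xi=-\sigma\xi-\eta-\zeta,\qquad \dot\eta=b\xi+a\eta,\qquad \dot\zeta=k(t)\xi-\zeta,\qquad \sigma=\gamma+\nu. \tag{3}$$

Here $k=\mu$ when the synchronous orbit has $x>3$, and $k=0$ otherwise. We call a maximal time interval with $x>3$ a *contact*, and the interval between two consecutive contacts a *flight*.

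### A. Main Results

**Theorem 1.** Equation (2) has a compact trapping region $\mathcal T$. Every orbit that starts near the origin and off its stable line enters $\mathcal T$. In $\mathcal T$, contacts last at most $0.82$ and flights at least $7.5$. The return map on $\mathcal T$ has periodic points of all periods and topological entropy at least $\log\frac{1+\sqrt5}{2}$.

The attractor $\mathcal A$ is defined as the maximal invariant subset of $\mathcal T$. Put $\nu_*=b/a-\gamma=4.3747\ldots$

**Theorem 2.**

(a) If $1/2\le\nu\le3$, the solutions of (3) decay exponentially, uniformly over all orbits in $\mathcal T$.

(b) If $\nu>\nu_*$, Eq. (3) has exponentially growing solutions along every orbit.

(c) There are $\nu_0>0$ and a periodic orbit in $\mathcal A$ along which (3) has exponentially growing solutions for $0\le\nu<\nu_0$.

Now add to the equation of node $i$ a measurable term $d_i(t,X_1,\dots,X_N)$. Assume $|d_i|\le\delta$ on a fixed neighborhood of the synchronous states in $\mathcal T$. This includes mismatched parameters, asymmetric coupling and bounded noise. Let $\bar X$ be the mean state and $\Delta^2=\sum_i|X_i-\bar X|^2$.

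**Theorem 3.** Suppose $1/2\le\epsilon\lambda_2$ and $\epsilon\lambda_N\le3$. There are $C,\rho_0,\delta_0>0$ such that, if $\bar X(0)\in\mathcal T$ and $\Delta(0),\delta\le\delta_0$, then

$$\Delta(t)\le C\left(e^{-\rho_0t}\Delta(0)+\delta\right)\qquad\text{for all }t\ge0.$$

If $\delta=0$, then $\bar X(t)$ approaches $\mathcal A$.

Decimal constants below are rounded in the last digit shown. The inequalities allow for this rounding.

### B. Motion on the Attractor

We first prove Theorem 1. Eliminating $y$ from (2) gives

$$\ddot x-0.063\dot x+0.49435x=1.113z-h(x). \tag{4}$$

Let $\rho\pm i\Omega$ be the characteristic roots of the left side, so $\rho=0.0315$ and $\Omega=0.702394$. Put

$$c=\frac{1.113}{1.55735}=0.714676,\qquad \chi=\rho/\Omega=0.044847,\qquad q=e^{2\pi\chi}=1.325486.$$

We use the linear coordinates $(W,z)$, where

$$W=x-cz+\frac i\Omega\left[\rho x-\dot x-c(1+\rho)z\right],\qquad \theta=\arg W. \tag{5}$$

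For $x\le3$ the motion is $\dot W=(\rho+i\Omega)W$, $\dot z=-z$, and $x=\operatorname{Re}W+cz$.

**One contact.** During a contact, $u=x-3$ satisfies

$$\dddot u+0.937\ddot u+15.43135\dot u-1.20065u=-1.48305.$$

The characteristic roots are $p=0.077412$ and $-m\pm i\Omega_1$, with $m=0.507206$ and $\Omega_1=3.90546$. Define

$$F=-(\ddot u+2m\dot u+Mu),\qquad M=m^2+\Omega_1^2.$$

Then $\dot F=pF+1.48305$. On the plane $x=3$, Eq. (4) gives

$$F=1.48305-1.113z-1.077412\,\dot x. \tag{6}$$

Suppose the contact begins at $t=0$ with $\dot x=v$ and $z=z_0$, and put $G=1.077412v+1.113z_0$. Then

$$F(t)=1.48305+1.597856\,\frac{e^{pt}-1}{p}-Ge^{pt},\qquad u=v\varphi_1-\varphi_0+z_0\varphi_2. \tag{7}$$

With $C_t=e^{-mt}\cos\Omega_1t$ and $S_t=e^{-mt}\sin\Omega_1t$, the three functions are

$$\begin{aligned}
\varphi_0&=1.323613e^{pt}-1.235206-0.088407C_t-0.037717S_t,\\
\varphi_1&=0.069090(e^{pt}-C_t)+0.245710S_t,\\
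\varphi_2&=0.071372(e^{pt}-C_t)-0.010684S_t.
\end{aligned}$$

**Lemma 1.** Let $0<v\le2$ and $|z_0|\le0.005$. The contact ends at a time $\tau\le0.82$. Writing $s=-\dot x(\tau)$, the exit state satisfies

$$0\le s\le2.02,\qquad z\ge-0.005,\qquad 0.17\le F\le2.05. \tag{8}$$

*Proof.* On $[0,0.82]$ we have $|z_0\varphi_2|\le0.0008$ and $0<\dot F\le1.71$. In each row of the following table, $v\varphi_1(t_*)-\varphi_0(t_*)+0.0008<0$. Hence $\tau\le t_*$ and $F(\tau)\le F(t_*)$. The last column follows from (7), using the smallest $v$ of the row.

| Range of $v$ | $t_*$ | $\varphi_1(t_*)$ | $\varphi_0(t_*)$ | Bound on $F(t_*)$ |
|---|---|---|---|---|
| $(0,0.24]$ | 0.30 | 0.2421 | 0.0601 | 1.98 |
| $[0.24,0.51]$ | 0.50 | 0.2687 | 0.1391 | 2.04 |
| $[0.51,0.90]$ | 0.65 | 0.2138 | 0.1937 | 1.98 |
| $[0.90,2]$ | 0.82 | 0.1093 | 0.2349 | 1.81 |

The bound on $z$ follows from $\dot z\ge-z$.

To bound $s$, use

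$$\frac{d}{dt}\left(\tfrac12\dot u^2+\tfrac12Mu^2+Fu\right)=-2m\dot u^2+\dot Fu.$$

Since $u(0)=u(\tau)=0$, we have $\int u=\int(\tau/2-t)\dot u\le(\tau^3/12)^{1/2}\|\dot u\|_{L^2}$. Maximizing over $\|\dot u\|_{L^2}$ gives

$$s^2-v^2\le\frac{1.71^2\tau^3}{48m}<0.067,$$

so $s<2.02$.

Finally, suppose $F(\tau)<0.17$. Then $F<0.17$ throughout the contact, and $F(0)<0.17$ forces $v>1.2$. With $g(t)=S_t/\Omega_1$,

$$u(t)=vg(t)-\int_0^tg(t-t')F(t')\,dt'. \tag{9}$$

On $[0,0.6]$ the ratio $g(t)/t$ decreases, and $0.225t\le g(t)\le t$. If $\tau\le0.6$, Eq. (9) gives $u(\tau)\ge0.27\tau-0.085\tau^2>0$, which is impossible. Thus $\tau>0.6$. But (7) then gives $F(\tau)\ge F(0.6)>0.2$, a contradiction. ∎

**One flight.** By (6), the inequalities (8) define a pentagon in the plane $x=3$. Its vertices are listed below.

| Vertex | $z$ | $W$ |
|---|---|---|
| $s=0,\ z=-0.005$ | $-0.005$ | $3.0036+0.1398i$ |
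| $s=0,\ F=0.17$ | 1.1797 | $2.1569-1.1036i$ |
| $s=2.02,\ F=0.17$ | 3.1352 | $0.7594-0.2800i$ |
| $s=2.02,\ F=2.05$ | 1.4460 | $1.9666+1.4928i$ |
| $F=2.05,\ z=-0.005$ | $-0.005$ | $3.0036+0.8816i$ |

Every vertex satisfies

$$z<3.14,\quad \operatorname{Re}W>0.75,\quad |\theta|<0.65,\quad |W|e^{-\chi\theta}<3.1,\quad \operatorname{Re}\left(We^{7.5(\rho+i\Omega)}\right)<2.96. \tag{10}$$

The last expression equals $0.66798\operatorname{Re}W+1.07601\operatorname{Im}W$. The conditions (10) define a convex set, because a logarithmic spiral is a convex curve. They therefore hold for every exit state.

On the half-plane $\theta=-1$, use the coordinates $r=|W|e^{\chi}$ and $z$. Define the rectangle

$$R=\{1/2\le r\le4.15,\ |z|\le0.005\}.$$

**Lemma 2.** An orbit leaving the pentagon (8) reaches the interior of $R$ before its next contact. It arrives with $r=q|W|e^{-\chi\theta}$, evaluated at the exit state. The flight lasts longer than $7.5$.

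*Proof.* We follow the linear flow with $h=0$ and verify that $x<3$. This flow reaches the phase $2\pi-1$ with the stated $r$, and (10) gives $0.9<r<4.11$. The time taken exceeds $(2\pi-1.65)/\Omega>6.59$. On arrival, therefore, $|z|<3.14e^{-6.59}<0.005$.

While $\theta\le1.5$, we have $t<3.1$ and $x\ge0.75\cos1.5-0.004>0$. Put

$$H=\ddot u+0.937\dot u+0.43135u.$$

Along the linear flow $\dot H=-0.49435x<0$, and initially $H=ps-F<0$. Thus $H<0$ on this interval. The impulse response of the operator defining $H$ is proportional to $e^{-0.4685t}\sin(0.4603t)$, which is positive for $0<t<6.8$. Since $u(0)=0$ and $\dot u(0)\le0$, it follows that $u<0$.

For $1.5\le\theta\le2\pi-1$ we have $t>1.2$, so

$$x\le4.15\cos1+3.14c\,e^{-1.2}<2.92.$$

At $t=7.5$ the phase is still below $2\pi$. Also, $\operatorname{Re}W$ increases while $2\pi-1\le\theta\le2\pi$. The last condition in (10) therefore gives $x<2.96+0.004$ on any remaining part of $(0,7.5]$. ∎

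**The trapping region.** An orbit starting in $R$ has $x=re^{\chi\theta}\cos\theta+cz$ until a contact begins. The function $e^{\chi\theta}\cos\theta$ increases on $[-1,0]$, and

$$4.15e^{-0.73\chi}\cos0.73+0.005c<2.997.$$

A contact in this turn must therefore begin at a phase in $(-0.73,\pi/2)$. By (5), its entry speed is

$$v=0.0945-c(1+\rho)z-\Omega(3-cz)\tan\theta<1.99. \tag{11}$$

If $v=0$, then (4) gives $\ddot x<0$, and the orbit only touches the plane. If $v>0$, Lemmas 1 and 2 apply. If there is no contact, then $r\le3.004$, and the orbit returns with $r$ multiplied by $q$ and $|z|$ reduced.

The crossings of $R$ are transverse. Hence the first return map $P$ is continuous and injective, with $P(R)\subset\operatorname{int}R$. Let $\mathcal T$ be the union of the orbit segments from $R$ to their first return. It is compact and forward invariant. The flow $\phi^t$ maps it into its interior once $t$ exceeds the longest return time.

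Contacts and flights in $\mathcal T$ satisfy the stated bounds. Flight lengths are also bounded above, since each turn without contact multiplies $r$ by $q$. For the same reason, a small orbit with $W\ne0$ eventually meets $R$.

**Chaos.** Write $P_r$ for the $r$-component of $P$. Since $e^{\chi\theta}\cos\theta<1.0011$ during the relevant passage, no contact occurs for $r\le2.99$. Thus, for every $|z|\le0.005$,

$$P_r(2.25,z)<2.99,\qquad P_r(2.99,z)>3.95. \tag{12}$$

Now take $r=3.95$. Evaluating $re^{\chi\theta}\cos\theta$ places the entry phase between $-0.674$ and $-0.669$. Equation (11) gives $1.75\le v\le1.79$.

The values of $(\varphi_1,\varphi_0)$ are $(0.1354,0.2276)$ at $t=0.78$ and $(0.1224,0.2314)$ at $t=0.80$. The expression (7) for $u$ is therefore positive at $0.78$ and negative at $0.80$. It has no earlier positive zero. Indeed, $F>0$ after the first zero, so (9), restarted there, keeps this expression negative for a time $\pi/\Omega_1>0.8$. Hence $0.78<\tau<0.80$.

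On this interval,

$$0.644\le-\dot\varphi_1\le0.663,\qquad 0.180\le\dot\varphi_0\le0.202,\qquad |z_0\dot\varphi_2|<0.001.$$

Equation (7) now gives $1.30\le s\le1.39$ and $0.71\le F(\tau)\le0.81$. By (5) and (6), $\operatorname{Re}W\le1.67$ and $|\operatorname{Im}W|\le0.07$. In particular $|\theta|<0.1$, so

$$P_r(3.95,z)<2.23<2.25. \tag{13}$$

Let $R_0$ and $R_1$ be the parts of $R$ with $r\in[2.25,2.99]$ and $r\in[2.99,3.95]$. Take any cyclic binary word without consecutive zeros. On the corresponding product of rectangles, consider the equations $P(r_j,z_j)=(r_{j+1},z_{j+1})$.

By (12) and (13), the $j$th radial equation has opposite signs on the two $r_j$-faces. The $j$th vertical equation has opposite signs on the two $z_{j+1}$-faces. The Poincaré–Miranda theorem gives a periodic orbit with the prescribed itinerary.

By compactness, all bi-infinite sequences without consecutive zeros are realized. The common edge $r=2.99$ maps outside $R_0\cup R_1$, so the itinerary is unique and continuous on the invariant set. This set therefore factors onto the golden mean shift, which proves Theorem 1. ∎

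We record one consequence for later use. At points of $\mathcal T$ with $x=3$, the derivatives $\dot x$ and $\ddot x$ never vanish together. A tangential touch has $\ddot x<0$, and an exit with $s=0$ has $\ddot x=-F\le-0.17$. Both derivatives are uniformly Lipschitz in time. Compactness then gives, for every fixed $T$,

$$\operatorname{meas}\{t\in[0,T]:|x(t)-3|\le\vartheta\}\le C_T\sqrt\vartheta \tag{14}$$

for all orbits in $\mathcal T$.

### C. Linear Stability Analysis

Put $\omega=\sqrt b$ and $w=(\xi,\eta/\omega)^{\mathsf T}$. The first two equations of (3) become

$$\dot w=Bw-\zeta\mathbf e_1,\qquad B=\begin{pmatrix}-\sigma&-\omega\\ \omega&a\end{pmatrix}.$$

**Proof of Theorem 2(a).** Here $0.55\le\sigma\le3.05$. We use the norm

$$\|e\|^2=|w|^2+\zeta^2/n,$$

with $n=9.7$ for $\sigma\le1.37$ and $n=7.9$ for $\sigma>1.37$.

During a contact,

$$\tfrac12\frac d{dt}\|e\|^2-a\|e\|^2=-(\sigma+a)\xi^2+\left(\frac\mu n-1\right)\xi\zeta-\frac{1+a}{n}\zeta^2.$$

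The right side is nonpositive when $(\mu-n)^2\le4(\sigma+a)(1+a)n$. This holds for both choices of $n$. A contact therefore multiplies the norm by at most

$$e^{0.82a}<1.098. \tag{15}$$

We claim that a flight of any length $t\ge7.5$ multiplies the norm by at most $0.91$. During a flight, $\zeta=\zeta_0e^{-t}$. There are three cases. In the first two we use $|w|_\kappa^2=w_1^2+2\kappa w_1w_2+w_2^2$, which lies between $(1-\kappa)|w|^2$ and $(1+\kappa)|w|^2$. Along $\dot w=Bw$, for any $\Gamma$,

$$\tfrac12\frac d{dt}|w|_\kappa^2+\Gamma|w|_\kappa^2=-(\sigma-\kappa\omega-\Gamma)w_1^2-\kappa(\sigma-a-2\Gamma)w_1w_2-(\kappa\omega-a-\Gamma)w_2^2. \tag{16}$$

*Case 1: $0.55\le\sigma\le0.95$.* Choose $\kappa=(\sigma+a)/(2\omega)$ and $\Gamma=(\sigma-a)/2$. The right side of (16) then vanishes. Put

$$d=(1-\sigma)(1+a)+b,\qquad \mathbf g=(B+I)^{-1}\mathbf e_1=(1+a,-\omega)^{\mathsf T}/d.$$

Then $|\mathbf g|_\kappa^2=1/d$ and $w(t)=e^{Bt}(w_0-\zeta_0\mathbf g)+\zeta_0e^{-t}\mathbf g$. By the Cauchy–Schwarz inequality, the flight factor is at most

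$$e^{-\Gamma t}\sqrt{\frac{1+\kappa+n/d}{1-\kappa}}+e^{-t}\sqrt{1+n|\mathbf g|^2}.$$

In this range $\kappa<0.752$ and $d>0.555$, so the second term is below $0.005$. The logarithmic derivative of the first term with respect to $\sigma$ is at most

$$-\frac t2+\frac1{4\omega(1-\kappa)}+\frac{1+a}{2d}<-3.75+1.43+1.01<0.$$

That term is thus largest at $\sigma=0.55$, $t=7.5$, where it is below $0.891$.

*Case 2: $0.95\le\sigma\le1.37$.* Choose $\kappa=0.8$ and $\Gamma=1/3$. The right side of (16) is nonpositive if

$$0.477408(\sigma-0.899019)\ge0.64(\sigma-0.779667)^2.$$

This holds at both endpoints, and hence between them by convexity. Variation of constants gives $|w(t)|_\kappa\le e^{-t/3}(|w_0|_\kappa+1.5|\zeta_0|)$. The flight factor is at most

$$e^{-2.5}\sqrt{\frac{1.8+2.25\cdot9.7}{0.2}}+e^{-7.5}<0.893.$$

*Case 3: $1.37<\sigma\le3.05$.* Define $\ell<\omega$ by $\ell+b/\ell=\sigma+a$. Then $\ell_0\le\ell\le0.52$, where $\ell_0=0.1668$. The eigenvalues of $B$ are $p_1=a-\ell$ and $p_2=a-b/\ell$, and

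$$e^{Bt}=e^{p_2t}I+(e^{p_1t}-e^{p_2t})\Pi,\qquad \Pi=\frac{(-\ell,\omega)^{\mathsf T}(\ell,\omega)}{b-\ell^2}.$$

We have

$$\|\Pi\|=\frac{b+\ell^2}{b-\ell^2},\qquad |\Pi\mathbf e_1|=\frac{\ell\,\|\Pi\|}{\sqrt{b+\ell^2}},\qquad \frac n{b+\ell^2}<15.$$

In the variation of constants formula, the coefficient of $\Pi w_0$ lies in $[0,e^{p_1t}]$. The coefficient of $-\zeta_0\Pi\mathbf e_1$ lies in $[0,e^{p_1t}/(1+p_1)]$. For $t\ge7.5$, these two terms together contribute at most

$$\Psi(\ell)=e^{7.5(a-\ell)}\,\frac{b+\ell^2}{b-\ell^2}\sqrt{1+15Z^2},\qquad Z=\frac{\ell}{1+a-\ell}<1,$$

to the flight factor. The remaining terms contribute at most

$$\mathcal E=e^{p_2t}+e^{-t}+\sqrt n\int_0^te^{p_2(t-t')-t'}dt'.$$

For $\ell\le0.2$ we have $p_2\le-2.387$, so $\mathcal E<0.002$. In the whole range $p_2<-0.848$, so $\mathcal E\le(2+2.82t)e^{-0.848t}<0.041$.

Direct evaluation gives $\Psi(\ell_0)<0.905$. Moreover,

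$$\frac d{d\ell}\log\sqrt{1+15Z^2}=\frac{15Z(1+Z)^2}{1.113(1+15Z^2)}\le3.5.$$

The last inequality follows from $13.48Z(1-Z)^2+1.42Z^2<3.5$, which holds on $[0,1]$ because $Z(1-Z)^2\le4/27$. Consequently,

$$\log\frac{\Psi(\ell)}{\Psi(\ell_0)}\le-4(\ell-\ell_0)+2\operatorname{artanh}\frac{\ell^2}b-2\operatorname{artanh}\frac{\ell_0^2}b.$$

The right side is convex in $\ell$. It vanishes at $\ell_0$, is below $-0.08$ at $0.2$, and is below $-0.31$ at $0.52$. Hence $\Psi+\mathcal E<0.907$ for $\ell\le0.2$, and $\Psi+\mathcal E<0.88$ for $\ell\ge0.2$.

The claim is proved. By (15), each contact together with the following flight multiplies the norm by at most $1.098\times0.91<1$. These cycles have bounded duration, so the decay is uniformly exponential. ∎

**Proof of Theorem 2(b).** We allow any measurable $k(t)\in[0,\mu]$. Write (3) as $\dot e=Ae+\mathbf e_3j$, with input $j=k\xi$. Since $\sigma>b/a$, the eigenvalues of $A$ are $-1$, a number $p_1\in(0,a)$, and $-E$ with $E=\sigma-a+p_1>4.3$. The transfer function from $j$ to $-\xi$ is

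$$\mathcal G(\lambda)=\frac{\lambda-a}{(\lambda-p_1)(\lambda+1)(\lambda+E)}.$$

For real $f$,

$$\mathcal G(if)=\left[1+\frac{(a-p_1)(p_1+if)}{p_1^2+f^2}\right]\frac{E-f^2-i(1+E)f}{(1+f^2)(E^2+f^2)}.$$

The second term in the bracket contributes a positive multiple of $p_1E+(1+E-p_1)f^2>0$ to the real part. The first contributes more than $-1/E^2$. Therefore

$$1/\mu+\operatorname{Re}\mathcal G(if)>1/15-1/18>0,$$

including at $f=\infty$.

We use the strict Kalman–Yakubovich–Popov lemma [14]. For a matrix $A$ with no imaginary eigenvalues, this frequency inequality implies the existence of a real quadratic form $V$ and a constant $c_0>0$ such that

$$\dot V+2j(\xi-j/\mu)\le-c_0(|e|^2+j^2)\qquad\text{for all }e,j.$$

For $j=k\xi$ the second term on the left is nonnegative, so $\dot V\le-c_0|e|^2$. Taking $j=0$ and the eigenvector of $p_1$ shows that the open cone $\{V<0\}$ is nonempty. In this cone $-V$ grows at least exponentially, and hence so does $|e|$. ∎

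**Proof of Theorem 2(c).** By (14), two orbits that stay within distance $\vartheta$ have different values of $k$ only for a time $O(\sqrt\vartheta)$. The variational equation then shows that the flow and $P$ are $C^{1+1/2}$.

Restrict $P$ to a smooth disc in $R$ whose interior contains $P(R)$, and extend this embedding to a diffeomorphism of the sphere. By Theorem 1 and the variational principle, $P$ has an ergodic measure of positive entropy. Katok's theorem [15] states that a $C^{1+\alpha}$ diffeomorphism of a compact surface has saddle periodic points arbitrarily near the support of such a measure.

Thus $\mathcal A$ contains a periodic orbit with a multiplier of modulus greater than one. For $\nu=0$, Eq. (3) is its variational equation. The multipliers depend continuously on $\nu$, which gives $\nu_0$. ∎

## III. NONLINEAR STABILITY AND PARAMETER MISMATCH

**Proof of Theorem 3.** By Theorem 2(a), we can choose $T$ so that every transverse mode contracts by a factor of at least four in the Euclidean norm over time $T$, along every orbit in $\mathcal T$. Take $T$ large enough also that $\phi^T(\mathcal T)\subset\operatorname{int}\mathcal T$.

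Let $X^*(t)=\phi^t(\bar X(0))$. The vector field is globally Lipschitz, and the coupling vanishes on synchronous states. Gronwall's inequality therefore gives, on $[0,T]$,

$$\Delta(t)+\max_i|X_i(t)-X^*(t)|\le\vartheta:=C_1(\Delta(0)+\delta).$$

The deviations $X_i-\bar X$ satisfy the linearized network along $X^*$ with two additional terms. One is the mismatch, of size $O(\delta)$. The other appears in the $z$-equation and equals

$$h(x_i)-\frac1N\sum_jh(x_j)-k(t)(x_i-\bar x).$$

This term is $O(\Delta)$. It vanishes unless $|x^*(t)-3|\le\vartheta$, since otherwise all nodes lie on the same linear branch of $h$.

Diagonalize $L$ orthogonally and apply variation of constants together with (14). For small $\delta_0$,

$$\Delta(T)\le\left(\tfrac14+C_2\sqrt\vartheta\right)\Delta(0)+C_2\delta\le\tfrac12\Delta(0)+C_2\delta.$$

Also $\bar X(T)\in\mathcal T$, because it is within $\vartheta$ of the compact set $\phi^T(\mathcal T)\subset\operatorname{int}\mathcal T$. After decreasing $\delta_0$, these estimates can be iterated, and they give the stated bound.

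If $\delta=0$, the defect $\bar X((j+1)T)-\phi^T(\bar X(jT))$ tends to zero. The limit set of $\bar X$ is then an invariant subset of $\mathcal T$, and so lies in $\mathcal A$. ∎

The theorems have the following consequences.

- **The counter-rotating pair.** For $1/4\le\epsilon\le3/2$, the differences $x_1-x_2$, $y_1+y_2$ and $z_1-z_2$ in the original variables decay exponentially from all initial states near the attractor. With mismatch they eventually remain $O(\delta)$. Small mismatch therefore cannot cause large desynchronization bursts in this window.

- **Strong coupling.** For two identical oscillators, the full nonlinear difference satisfies (3) with $\nu=2\epsilon$ and $k=[h(x_1)-h(x_2)]/(x_1-x_2)\in[0,\mu]$. The proof of Theorem 2(b) applies directly. For $\epsilon>\nu_*/2=2.187\ldots$, an open cone of arbitrarily small initial differences grows without bound. The criterion of Ref. [5] gives no such upper threshold.

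- **Networks.** Every graph with $\lambda_N/\lambda_2\le6$ synchronizes at $\epsilon=1/(2\lambda_2)$, for any assignment of rotations. This includes all complete graphs and the rings with at most seven nodes. If $\lambda_N/\lambda_2>\nu_*/\nu_0$, then for every $\epsilon$ either $\epsilon\lambda_2<\nu_0$ or $\epsilon\lambda_N>\nu_*$. Some orbit of $\mathcal A$ is then transversely unstable. This proves the size instability of Ref. [3] for all sufficiently long rings, in the sense of stability along all orbits.

- **Stability is necessarily local.** As in the smooth system [10], the pair has asynchronous equilibria. For $0\le\epsilon<\nu_*/2$, one has
$$x_1=\frac{45}{15-(\nu_*-\epsilon)+\epsilon^2/(\nu_*-\epsilon)}>3,\qquad x_2=-\frac{\epsilon x_1}{\nu_*-\epsilon}.$$
At $\epsilon=\nu_*/2$ there are equilibria with $x_2=-x_1$ and $0<|x_1|\le3$. Together with the strong-coupling result, this excludes global synchronization for every $\epsilon\ge0$.

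## IV. CONCLUSION

We have proved that the counter-rotating piecewise Rössler pair of Ref. [5] has a bounded window of stable mixed-synchronization on an attractor with positive entropy. The window contains $[1/4,3/2]$ and does not extend beyond $2.19$. The proof keeps the full three-dimensional variational equation and uses no fitted constants. It also covers networks and small mismatch.

The exact endpoints remain undetermined. In particular, our sufficient value $1/4$ is larger than the numerical onset $\epsilon\approx0.067$ reported in Ref. [5]. That onset concerns a typical trajectory, whereas the window proved here holds for every orbit of the attractor. The constants $\nu_0$ and $\delta_0$ are not explicit, and we have not shown that the attractor is transitive.
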